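\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\title[Minimal Surfaces That Omit Two Normals]
{Embedded Minimal Surfaces That Omit Two Normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
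We construct a one-parameter family of properly embedded, doubly periodic
minimal surfaces in $\RR^3$ whose Gauss maps omit exactly two points.
Modulo its translations, each surface has genus two and four parallel ends.
As part of their Four Point Conjecture, Meeks, P\'erez, and Ros predicted that
the only properly embedded minimal surfaces whose Gauss maps omit exactly two
points are the catenoid, the helicoid, the Riemann examples, and the KMR examples.
Our surfaces disprove that part of the conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{introduction}

An oriented surface $M$ in $\RR^3$ {\bf omits} a unit vector if that vector is
not a value of the Gauss map of $M$. Following work of Osserman
(see~\cite{osserman}) and Xavier~\cite{xavier}, Fujimoto~\cite{fujimoto} proved
that a complete, nonflat minimal surface omits at most four vectors. For immersed
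surfaces there is no other restriction: by a theorem of Voss, every set of at most
four unit vectors is the omitted set of some complete minimal
surface~\cite[\S8]{osserman}.

Embedded examples are scarce. Scherk's singly and doubly periodic surfaces omit
four vectors. Some of Karcher's saddle towers with six ends~\cite{karcher} omit
three. Two vectors are omitted by the catenoid, by the helicoid, by the Riemann
examples, and by the {\bf KMR examples}. The last of these are the doubly periodic
surfaces, found by Karcher~\cite{karcher} and by Meeks and
Rosenberg~\cite{meeks-rosenberg}, whose quotients are tori with four parallel ends.
Meeks, P\'erez, and Ros conjectured that this list is complete. Their conjecture
appears among the open problems collected by Meeks and P\'erez;
see~\cite{mp-bulletin, mp-book}.

\begin{conjecture}[Four Point Conjecture]\label{the-conjecture}
Let $M$ be a connected, nonflat, properly embedded minimal surface in $\RR^3$.
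\begin{enumerate}[\upshape(1)]
\item\label{four-item} If $M$ omits four vectors, then it is a singly or doubly
periodic Scherk surface.
\item\label{three-item} If $M$ omits exactly three vectors, then it is a saddle
tower with six ends.
\item\label{two-item} If $M$ omits exactly two vectors, then it is a catenoid,
a helicoid, a Riemann example, or a KMR example.
\end{enumerate}
\end{conjecture}

In this paper, we show that Assertion~\eqref{two-item} is false.

\begin{theorem}\label{theorem-1}
For each sufficiently small $\eps>0$, there is a connected, complete, properly
embedded minimal surface $M_\eps$ in $\RR^3$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item\label{omit-item} $M_\eps$ omits $\ee_1$ and $-\ee_1$, and it omits no other vector.
\item\label{lattice-item} The translations that preserve $M_\eps$ and its
orientation form a lattice $\Lambda_\eps$ of rank two. The quotient
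$M_\eps/\Lambda_\eps$ has genus two and four ends, each asymptotic to a flat
half-cylinder parallel to the plane $\{x_1=0\}$.
\item\label{new-item} $M_\eps$ is not a catenoid, a helicoid, a Riemann example,
or a KMR example.
\item\label{distinct-item} If $\eps\ne\eps'$, then no similarity of $\RR^3$ maps
$M_\eps$ onto $M_{\eps'}$.
\end{enumerate}
\end{theorem}

Among doubly periodic surfaces with finitely many parallel ends, genus two is the
first place where a counterexample can occur. Lazard-Holly and
Meeks~\cite{lazard-meeks} showed that the only examples of genus zero are Scherk's,
whose ends are not parallel. P\'erez, Rodr\'iguez, and Traizet~\cite{prt} showed
that the only examples of genus one with parallel ends are the KMR examples.

The next theorem gives the Weierstrass data of $M_\eps$ and describes the surface
when $\eps$ is small.
(See Theorems~\ref{period-theorem} and~\ref{limit-theorem}.)

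\begin{theorem}\label{theorem-2}
There are real analytic functions $\beta(\eps)$ and $\lambda(\eps)$, with
$\beta(0)=0$ and $\lambda(0)=\lambda_0>0$, such that $M_\eps$ is parametrized by
\[
  \Re\int \left(\frac1w,\ \frac fw,\ i\right)\frac{du}u,
  \qquad\text{where}\quad
  f=u^2+\beta(\eps)\,u-\lambda(\eps)+\frac{\eps}{u},
  \quad w^2=1+f^2 .
\]
As $\eps\to0$, suitable translates of $M_\eps$ converge smoothly to a singly
periodic Scherk surface of period $\pi$, and other translates converge smoothly to
one of period $2\pi$. The asymptotic planes of each limit meet at the angle
$\arccot\lambda_0$.
\end{theorem}

Thus $M_\eps$ resembles a stack of parallel planes crossed by one slanted plane.
Each line of intersection is replaced by a Scherk surface, and the periods of those
Scherk surfaces are alternately $\pi$ and $2\pi$.

\subsection*{Branching at the ends}

Doubly periodic surfaces of genus two with parallel ends were constructed by
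Wei~\cite{wei} and by Rossman, Thayer, and Wohlgemuth~\cite{rtw}. Connor and
Weber~\cite{connor-weber} found examples of arbitrarily high genus.
The following count explains why such a surface is not expected to omit anything.
If the quotient has genus $\gamma$ and $n$ parallel ends, then its Gauss map has
degree $\gamma-1+n/2$. Each of the two limiting normals occurs at $n/2$ of the
ends. Hence, if the Gauss map is unbranched at the ends, each limiting normal also
occurs $\gamma-1$ times on the surface itself.

On $M_\eps/\Lambda_\eps$, the two extra preimages have been pushed out to infinity:
the Gauss map is branched at two of the four ends. We build that branching into the
Weierstrass data, and the price is a period problem. The family of data is described
in \S\ref{data-section}, and the period problem is solved in \S\ref{period-section}.

\subsection*{The angle}

We solve the period problem with the implicit function theorem at the degenerate
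value $\eps=0$. The idea of perturbing a union of Scherk surfaces in this way is due
to Traizet~\cite{traizet96, traizet01}; see also~\cite{chen-traizet}. Here the
Scherk surfaces have different periods, and their angle cannot be chosen freely.
To first order in $\beta$ and $\eps$, the period problem is a pair of homogeneous
linear equations in $\beta$ and $\eps$, whose determinant is a function of
$\lambda$. In \S\ref{integrals-section}, we show that the determinant vanishes for
exactly one $\lambda\ge0$. That value is $\lambda_0$.

\subsection*{What remains of the conjecture}

Our examples have no bearing on Assertions~\eqref{four-item} and~\eqref{three-item}
of Conjecture~\ref{the-conjecture}. Assertion~\eqref{two-item} would also imply that
if a properly embedded minimal surface omits exactly two vectors, then they are
antipodal. The surfaces $M_\eps$ are consistent with that weaker statement, and we
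do not know whether it is true.

\section{Minimal Surfaces from Laurent Polynomials}\label{data-section}

In this section, we describe a class of minimal surfaces that omit $\pm\ee_1$
automatically. We write $\CC^*=\CC\setminus\{0\}$ and $\Sone=\RR/2\pi\ZZ$.

\begin{definition}\label{data-definition}
A nonconstant Laurent polynomial $f(u)$ with real coefficients is {\bf admissible}
if the zeros of $1+f^2$ in $\CC^*$ are simple. For such an $f$, we let
\begin{align*}
  \Sigma_f&=\{(u,w)\in\CC^*\times\CC:\ w^2=1+f(u)^2\},\\
  \Phi_f&=(\phi_1,\phi_2,\phi_3)=\left(\frac1w,\ \frac fw,\ i\right)\frac{du}u,\\
  X_f&=(x_1,x_2,x_3)=\Re\int\Phi_f .
\end{align*}
We call $Y=(x_1,x_2)$ the {\bf horizontal part} of $X_f$.
\end{definition}

(This is Bj\"orling's formula, applied to the plane curve whose slope at arclength
$s$ is $f(e^s)$.)

The map $u:\Sigma_f\to\CC^*$ is a proper double cover, branched over the zeros of
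$1+f^2$. None of those zeros is real. There is at least one of them, since $f-i$ is
not a monomial, and therefore $\Sigma_f$ is connected. Adding the points over $u=0$
and $u=\infty$ gives a compact Riemann surface $\overline\Sigma_f$.

In general, $X_f$ is multivalued. We always choose the constant of integration in
$x_3$ so that
\begin{equation}\label{height}
  x_3=-\arg u\in\Sone .
\end{equation}
Away from the branch points, the derivative of $Y$ along a ray
$\{\arg u=\text{constant}\}$ is
\begin{equation}\label{radial}
  \frac{\partial Y}{\partial \log|u|}=\Re\left(\frac1w,\ \frac fw\right).
\end{equation}

\begin{proposition}\label{data-proposition}
Suppose that $f$ is admissible, and let $g=f+w$.
\begin{enumerate}[\upshape(1)]
\item\label{immersion-item} $X_f$ is a (multivalued) conformal minimal immersion,
and the induced metric on $\Sigma_f$ is complete.
\item\label{normal-item} The function $g$ has no zeros or poles in $\Sigma_f$, and
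\[
  \nu=\frac{(|g|^2-1,\ -2\Re g,\ 2\Im g)}{|g|^2+1}
\]
is a unit normal field.
\item\label{exactly-item} If $f$ has poles at both $0$ and $\infty$, then $\nu$
omits $\pm\ee_1$ and no other vector.
\end{enumerate}
\end{proposition}

\begin{proof}
At a zero of $w$, the function $w$ is a local coordinate and $du/w=dw/(ff')$. Thus
$\phi_1$ is holomorphic and nowhere zero on $\Sigma_f$. The forms $\phi_2$ and
$\phi_3$ are also holomorphic, and $\phi_1^2+\phi_2^2+\phi_3^2=0$. Hence $X_f$ is a
conformal minimal immersion. Its metric is
\[
  \tfrac12\left(|\phi_1|^2+|\phi_2|^2+|\phi_3|^2\right)\ge|\phi_3|^2=|du/u|^2,
\]
which is complete because $u$ is proper. This proves Assertion~\eqref{immersion-item}.

Since $(w+f)(w-f)=1$, the function $g$ takes values in $\CC^*$ and $1/g=w-f$. Thus
\[
  \Phi_f=\left(1,\ \tfrac12(g-g^{-1}),\ \tfrac i2(g+g^{-1})\right)\phi_1 ,
\]
from which one checks that $\nu\cdot\Phi_f=0$. This proves
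Assertion~\eqref{normal-item}.

The formula for $\nu$ is an inverse stereographic projection in which $g=0$ and
$g=\infty$ correspond to $-\ee_1$ and $\ee_1$. So those two vectors are omitted.
Now $g$ is a nonconstant meromorphic function on $\overline\Sigma_f$, so it takes
every value. If $f$ has poles at $0$ and $\infty$, then, since $g-g^{-1}=2f$, the
value of $g$ at each point of $\overline\Sigma_f\setminus\Sigma_f$ is $0$ or
$\infty$. Hence all other values are taken in $\Sigma_f$.
\end{proof}

Because $f$ is real, $\Sigma_f$ has the anticonformal involution
$\kappa(u,w)=(\bar u,\bar w)$. It preserves $\Re\phi_1$ and $\Re\phi_2$, and it
changes the sign of $\Re\phi_3$. If $u$ is real, then so is $w$. Thus $\kappa$ fixes
every point over the real axis.

\begin{lemma}[Reflection Lemma]\label{reflection-lemma}
Let $S$ be $\Sigma_f\cap\{|u|\ge r\}$ or $\Sigma_f\cap\{|u|\le r\}$, and let
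$S^+=S\cap\{\Im u\ge0\}$. If $Y$ has a single-valued branch on $S^+$, then that
branch extends to a single-valued branch on $S$, and $Y\circ\kappa=Y$.
\end{lemma}

\begin{proof}
Define $Y$ on $\kappa(S^+)$ to be $Y\circ\kappa$. The two definitions agree on
$S^+\cap\kappa(S^+)$, since $\kappa$ fixes that set pointwise. The resulting
function is continuous, and it is a primitive of $(\Re\phi_1,\Re\phi_2)$ on each
half. Hence it is a primitive on all of $S$.
\end{proof}

\section{Scherk Surfaces}\label{scherk-section}

The polynomials $u-\lambda$ and $u^2-\lambda$ are admissible for every
$\lambda\in\RR$. They produce Scherk's singly periodic surfaces with periods $2\pi$
and $\pi$, respectively. In each case, $\overline\Sigma_f\setminus\Sigma_f$ consists
of four points. By~\eqref{radial}, the corresponding ends point in the four distinct
directions
\begin{equation}\label{directions}
  \pm(0,1)\quad\text{(over $u=\infty$)},
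  \qquad
  \pm\frac{(1,-\lambda)}{\sqrt{1+\lambda^2}}\quad\text{(over $u=0$)}.
\end{equation}
The following lemma is classical. We include a proof for the parametrization used here.

\begin{lemma}\label{scherk-lemma}
Let $f=u^k-\lambda$, where $k\in\{1,2\}$ and $\lambda\in\RR$. Then $Y$ is
single-valued on $\Sigma_f$, and $X_f:\Sigma_f\to\RR^2\times\Sone$ is injective.
\end{lemma}

\begin{proof}
First suppose that $k=1$. Let $\omega=\sqrt{1+\lambda^2}$ and
$g_\pm=-\lambda\pm\omega$. Then
\[
  u=\tfrac12(g-g^{-1})+\lambda=\frac{(g-g_+)(g-g_-)}{2g},
  \qquad
  \frac{du}w=\frac{dg}g ,
\]
and $g$ identifies $\Sigma_f$ with $\CC^*\setminus\{g_+,g_-\}$. Integrating gives,
up to additive constants,
\[
  \omega x_1=\log\left|\frac{g-g_+}{g-g_-}\right|,
  \qquad
  x_2+\lambda x_1=\log|g| .
\]
In particular, $Y$ is single-valued.

A level set of the first function and a level set of the second are circles (or
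lines) that are symmetric about the real axis. They cannot coincide, because
inversion in the first interchanges $g_+>0$ and $g_-<0$, whereas inversion in a
circle about the origin preserves signs. Hence $Y$ determines $g$ up to complex
conjugation. If $g$ is not real, then
$\Im u=\frac12(1+|g|^{-2})\Im g\ne0$, so, by~\eqref{height}, $x_3$ takes different
values at $g$ and at $\bar g$. Thus $X_f$ is injective.

Now suppose that $k=2$. The map $(u,w)\mapsto(u^2,w)$ sends $\Sigma_f$ to
$\Sigma_{u-\lambda}$ and pulls $\Phi_{u-\lambda}$ back to $2\Phi_f$. Hence $Y$ is
single-valued. If two points have the same image under $X_f$, then, by the case
$k=1$, they have the same $u^2$ and the same $w$. By~\eqref{height}, they also have
the same $\arg u$. Thus they are equal.
\end{proof}

\section{Three Elliptic Integrals}\label{integrals-section}

In this section, we find the number $\lambda_0$. Throughout the section,
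$\lambda\ge0$, $f=u^2-\lambda$, and $w^2=1+f^2$.

The zeros of $1+f^2$ are the four square roots of $\lambda\pm i$. Choose $\delta>0$
so that they lie in $\{\delta<|u|<1/\delta\}$, and let $C$ be the positively oriented
boundary of the half-annulus
\[
  \{u:\ \delta\le|u|\le1/\delta,\ \Im u\ge0\}.
\]
Since $C$ encloses exactly two of the zeros, $w$ has a single-valued branch along
$C$. That branch continues holomorphically to the disk $\{|u|\le\delta\}$, and so it
has the same sign on the two real segments of $C$. We choose the branch that is
positive on those segments.

\begin{definition}\label{J-definition}
For $k\in\{-2,0,2\}$, we let
\[
  J_k(\lambda)=\oint_C\frac{u^k}{w^3}\,du ,
\]
and we let $\Delta=J_2J_{-2}-J_0^2$.
\end{definition}

The integrals do not depend on $\delta$. Letting $\delta\to0$, we see that
\[
  J_k(\lambda)=\int_{-\infty}^\infty\frac{u^k\,du}{(1+(u^2-\lambda)^2)^{3/2}}>0
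  \qquad\text{for $k=0,2$.}
\]

\begin{lemma}\label{relations-lemma}
The functions $J_k$ are real, and
\[
  (1+\lambda^2)J_{-2}=4\lambda J_0-3J_2,
  \qquad
  J_2'=\tfrac12J_0,
  \qquad
  J_0'=-\tfrac12J_{-2}.
\]
\end{lemma}

\begin{proof}
Since $dw/du=2uf/w$,
\[
  \frac{d}{du}\left(\frac1{uw}\right)
  =-\frac1{w^3}\left(\frac{1+f^2}{u^2}+2f\right)
  =-\frac1{w^3}\left(\frac{1+\lambda^2}{u^2}-4\lambda+3u^2\right).
\]
Integrating around $C$ gives the first identity, which shows that $J_{-2}$ is real.
Next, $w^{-3}$ is a function of $u^2-\lambda$, so
$\partial_\lambda(w^{-3})=-\frac1{2u}\partial_u(w^{-3})$. Integrating by parts gives
$J_k'=\frac{k-1}2J_{k-2}$ for $k=0,2$.
\end{proof}

\begin{theorem}\label{zero-theorem}
The function $\Delta$ has exactly one zero $\lambda_0$ in $[0,\infty)$. Furthermore,
$\lambda_0>0$ and $\Delta'(\lambda_0)\ne0$.
\end{theorem}

\begin{proof}
Let
\[
  \xi=\lambda-\frac{J_2}{J_0},
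  \qquad
  h=1-2\lambda\xi+3\xi^2 .
\]
Note that $\xi<\lambda$. By the first identity in Lemma~\ref{relations-lemma},
\[
  \frac{\Delta}{J_0^2}
  =\frac{(\lambda-\xi)(\lambda+3\xi)}{1+\lambda^2}-1
  =-\frac{h}{1+\lambda^2}.
\]
Thus it suffices to prove the theorem with $h$ in place of $\Delta$. By the other two
identities, $(J_2/J_0)'=1+\Delta/(2J_0^2)$, and therefore
\begin{equation}\label{riccati}
  \xi'=\frac{h}{2(1+\lambda^2)} .
\end{equation}

Suppose that $h(\lambda)=0$. Then $2\lambda\xi=1+3\xi^2>0$, so $\xi>0$. Also,
$\xi'(\lambda)=0$ by~\eqref{riccati}. Hence $h'(\lambda)=-2\xi<0$. Since $h'<0$ at
every zero of $h$, there is at most one zero, and it is simple. Since $h(0)>0$, it
remains only to prove the following claim.

\begin{claim*}
$h(\lambda)\to-\infty$ as $\lambda\to\infty$.
\end{claim*}

By~\eqref{riccati},
\[
  \left(\sqrt{1+\lambda^2}\;\xi\right)'
  =\frac{2\lambda\xi+h}{2\sqrt{1+\lambda^2}}
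  =\frac{1+3\xi^2}{2\sqrt{1+\lambda^2}}
  \ge\frac1{2\sqrt{1+\lambda^2}} .
\]
The right side is not integrable, so $\lambda\xi\to\infty$. In particular,
$0<\xi<\lambda$ for large $\lambda$. For such $\lambda$,
\[
  h=1+\lambda^2-(\lambda-\xi)(\lambda+3\xi)<1+\lambda^2,
\]
so $\xi'<1/2$ by~\eqref{riccati}. It follows that $2\lambda-3\xi\ge\lambda/4$ for all
sufficiently large $\lambda$, and hence that
\[
  h=1-\xi\,(2\lambda-3\xi)\le1-\frac{\lambda\xi}4\to-\infty .
\]
This proves the claim and the theorem.
\end{proof}

\section{The Period Problem}\label{period-section}

Fix $\delta\in(0,1/8)$ so that the square roots of $\lambda_0\pm i$ lie in
$\{\delta<|u|<1/\delta\}$, and let $C$ be the corresponding contour. Consider
\[
  f=u^2+\beta u-\lambda+\frac\eps u ,
\]
where $(\beta,\lambda,\eps)\in\RR^3$ is close to $(0,\lambda_0,0)$. The branch of $w$
along $C$ chosen in \S\ref{integrals-section} continues analytically in the three
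parameters. It defines a closed curve $c$ in $\Sigma_f$ that lies over $C$.

\begin{theorem}\label{period-theorem}
There are real analytic functions $\beta(\eps)$ and $\lambda(\eps)$, defined near
$\eps=0$, such that $\beta(0)=0$, $\lambda(0)=\lambda_0$, and
\begin{equation}\label{periods-vanish}
  \Re\oint_c\phi_1=\Re\oint_c\phi_2=0
\end{equation}
for
\[
  f=f_\eps:=u^2+\beta(\eps)\,u-\lambda(\eps)+\frac\eps u .
\]
\end{theorem}

\begin{proof}
Condition~\eqref{periods-vanish} is equivalent to the vanishing of the real analytic
functions
\[
  P(\beta,\lambda,\eps)=\Re\oint_C\frac fw\,\frac{du}u,
  \qquad
  Q(\beta,\lambda,\eps)=\Re\oint_C\frac{\lambda f-1}w\,\frac{du}u .
\]
By Lemma~\ref{scherk-lemma}, $P(0,\lambda,0)=Q(0,\lambda,0)=0$ for every $\lambda$.
Regarding $w$ as a function of $f$, we have
\[
  \frac{\partial}{\partial f}\left(\frac fw\right)=\frac1{w^3},
  \qquad
  \frac{\partial}{\partial f}\left(\frac{\lambda f-1}w\right)=\frac{f+\lambda}{w^3}.
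\]
Now $\partial f/\partial\beta=u$ and $\partial f/\partial\eps=1/u$, and
$f+\lambda=u^2$ when $\beta=\eps=0$. Thus, at $(0,\lambda,0)$,
\[
  \frac{\partial P}{\partial\beta}=J_0,\qquad
  \frac{\partial P}{\partial\eps}=J_{-2},\qquad
  \frac{\partial Q}{\partial\beta}=J_2,\qquad
  \frac{\partial Q}{\partial\eps}=J_0 .
\]

Substitute $\beta=\eps b$. The functions
\[
  F_1(b,\lambda,\eps)=\frac{(J_2P-J_0Q)(\eps b,\lambda,\eps)}{\eps},
  \qquad
  F_2(b,\lambda,\eps)=\frac{Q(\eps b,\lambda,\eps)}{\eps}
\]
extend real analytically to $\eps=0$, and
\[
  F_1(b,\lambda,0)=\Delta(\lambda),
  \qquad
  F_2(b,\lambda,0)=b\,J_2(\lambda)+J_0(\lambda).
\]
Both vanish when $\lambda=\lambda_0$ and $b=-J_0(\lambda_0)/J_2(\lambda_0)$. At that
point, the Jacobian determinant of $(F_1,F_2)$ with respect to $(\lambda,b)$ is
$\Delta'(\lambda_0)J_2(\lambda_0)$, which is nonzero by Theorem~\ref{zero-theorem}.
By the implicit function theorem, the equations $F_1=F_2=0$ have a real analytic
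solution $(b(\eps),\lambda(\eps))$. Since $J_2>0$, those equations imply that
$P=Q=0$. We let $\beta(\eps)=\eps b(\eps)$.
\end{proof}

From now on, $\eps$ is small and positive, and we write $\Sigma_\eps$ and $X_\eps$ in
place of $\Sigma_{f_\eps}$ and $X_{f_\eps}$.

\begin{proposition}\label{curve-proposition}
The Laurent polynomial $f_\eps$ is admissible. Of the zeros of $1+f_\eps^2$, four
tend to the square roots of $\lambda_0\pm i$ as $\eps\to0$, and the other two are
$\eps/(\lambda_0\pm i)+O(\eps^2)$. The surface $\overline\Sigma_\eps$ has genus two,
and $\overline\Sigma_\eps\setminus\Sigma_\eps$ consists of four points. The function
$g$ has one double pole, one simple pole, and no other poles.
\end{proposition}

\begin{proof}
The zeros of $1+f_\eps^2$ are the roots of the two cubics
\[
  u\,(f_\eps\mp i)=u^3+\beta u^2-(\lambda\pm i)\,u+\eps .
\]
When $\eps=0$, each cubic has three distinct roots, one of which is $0$. The
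assertions about the zeros follow. Since $1+f_\eps^2$ has poles of even order at $0$
and at $\infty$, the double cover $u$ is unbranched over those two points. Thus it
has exactly six branch points, and the genus is two. Over each pole of $f_\eps$,
there is one point at which $g\sim2f_\eps$ and one at which $g$ vanishes. This gives
the poles of $g$.
\end{proof}

\section{The Period Lattice}\label{lattice-section}

In this section, we determine all the periods of $X_\eps$, and we estimate $x_1$ up
to a bounded error. The symbol $O(1)$ denotes a quantity bounded independently of
$\eps$ and of the point in question. We let
\[
  \ell=\log(1/\eps),\qquad \omega=\sqrt{1+\lambda(\eps)^2},
\]
and we cover $\Sigma_\eps$ by the two sets
\[
  U=\Sigma_\eps\cap\{|u|\ge\eps^{2/3}\},
  \qquad
  V=\Sigma_\eps\cap\{|u|\le\eps^{1/3}\}.
\]
By Proposition~\ref{curve-proposition}, $U$ contains four of the branch points and
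$V$ contains the other two. In particular, both sets are connected.

On $V$, it is convenient to use the coordinate $v=\eps/u$. Then $V$ is given by
$|v|\ge\eps^{2/3}$, and
\begin{equation}\label{v-form}
  f_\eps=v-\lambda+\frac{\beta\eps}v+\frac{\eps^2}{v^2},
  \qquad
  \Phi_{f_\eps}=-\left(\frac1w,\ \frac{f_\eps}w,\ i\right)\frac{dv}v .
\end{equation}

On the annulus $\{\eps/\delta\le|u|\le\delta\}$, we have
$|f_\eps+\lambda|\le|u|+\eps/|u|\le1/4$. Hence the part of $\Sigma_\eps$ over that
annulus consists of two unbranched sheets $N^+$ and $N^-$, and
\begin{equation}\label{neck}
  \frac\omega w=\pm1+O\!\left(|u|+\frac{\eps}{|u|}\right)\quad\text{on $N^\pm$.}
\end{equation}
The set $U\cap V$ has two components, $A^+\subset N^+$ and $A^-\subset N^-$.

\begin{lemma}\label{branches-lemma}
The horizontal part $Y$ has a single-valued branch $Y^U$ on $U$ and a single-valued
branch $Y^V$ on $V$.
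\end{lemma}

\begin{proof}
The set $U\cap\{\Im u\ge0\}$ is a double cover of a simply connected region, branched
at two points. Thus it is an annulus, and its fundamental group is generated by $c$.
By~\eqref{periods-vanish}, $Y$ is single-valued on it. The set
$V\cap\{\Im u\ge0\}$ is a double cover of a simply connected region, branched at one
point, and so it is simply connected. Now apply Lemma~\ref{reflection-lemma}.
\end{proof}

\begin{lemma}\label{x1-lemma}
The constants of integration can be chosen so that the first components of $Y^U$ and
$Y^V$ satisfy
\begin{align*}
  \omega x_1^U&=
  \begin{cases}
    O(1) &\text{on $\{|u|\ge\delta\}$,}\\
    \pm\log|u|+O(1) &\text{on $U\cap N^\pm$,}
  \end{cases}\\
  \omega x_1^V&=
  \begin{cases}
    O(1) &\text{on $\{|u|\le\eps/\delta\}$,}\\
    \pm\log(|u|/\eps)+O(1) &\text{on $V\cap N^\pm$.}
  \end{cases}
\end{align*}
\end{lemma}

\begin{proof}
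Choose $Y^U$ to vanish at a point where $u=1$. On the connected set
$\{\delta\le|u|\le R\}$, where $R$ is large and fixed, the surface $\Sigma_\eps$ and
the form $\phi_1$ converge smoothly as $\eps\to0$ to those of $u^2-\lambda_0$. Thus
$x_1^U=O(1)$ there. For $|u|\ge R$, we have $|\phi_1|\le2|u|^{-3}|du|$. Integrating
along rays shows that $x_1^U=O(1)$ on $\{|u|\ge\delta\}$.

To get the estimate on $U\cap N^\pm$, integrate~\eqref{radial} inward along rays,
starting from $|u|=\delta$. The error term in~\eqref{neck} contributes $O(1)$, because
\[
  \int_{\eps/\delta}^{\delta}\left(r+\frac\eps r\right)\frac{dr}r\le2\delta .
\]

The proof for $Y^V$ is the same, with the coordinate $v$ in place of $u$.
By~\eqref{v-form}, the limit polynomial is now $v-\lambda_0$, and
$|\phi_1|\le2|v|^{-2}|dv|$ for $|v|\ge R$.
\end{proof}

In particular,
\begin{equation}\label{ranges}
\begin{aligned}
  |\omega x_1^U|&\le\tfrac23\ell+O(1)\ \text{ on $U$,}
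  &\qquad
  |\omega x_1^U|&\le\tfrac13\ell+O(1)\ \text{ on $U\setminus V$,}\\
  |\omega x_1^V|&\le\tfrac23\ell+O(1)\ \text{ on $V$,}
  &\qquad
  |\omega x_1^V|&\le\tfrac13\ell+O(1)\ \text{ on $V\setminus U$.}
\end{aligned}
\end{equation}

On $A^\pm$, the difference $Y^U-Y^V$ is a constant vector $T^\pm\in\RR^2$. We let
$T=T^--T^+$. By Lemma~\ref{x1-lemma}, the first components of these vectors satisfy
\begin{equation}\label{T-size}
  \omega T_1^\pm=\mp\ell+O(1),
  \qquad
  \omega T_1=2\ell+O(1).
\end{equation}
Thus $T_1>0$.

\begin{theorem}\label{lattice-theorem}
The periods of $X_\eps$ form the lattice $\Lambda_\eps$ generated by $(T,0)$ and
$2\pi\ee_3$. The map $X_\eps:\Sigma_\eps\to\RR^3/\Lambda_\eps$ is proper, and each of
its four ends is asymptotic to a flat half-cylinder parallel to $\{x_1=0\}$.
\end{theorem}

\begin{proof}
The functions $Y^U$ and $Y^V+T^+$ agree on $A^+$ and differ by $T$ on $A^-$. Thus they
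define $Y$ as a map from $\Sigma_\eps$ to $\RR^2/\ZZ T$. Together with~\eqref{height},
this shows that every period lies in $\Lambda_\eps$. A small loop around one of the
four punctures lies in $U$ or in $V$, so its period is $\pm2\pi\ee_3$. A loop that
passes from $U$ to $V$ through $A^+$ and returns through $A^-$ has horizontal period
$\pm T$. Hence the periods generate $\Lambda_\eps$.

On each end, let $t=\bigl|\log|u|\bigr|$. Since $f_\eps$ has poles at $0$ and at
$\infty$, \eqref{radial} shows that $\partial Y/\partial t=\pm(0,1)+O(e^{-t})$ as
$t\to\infty$ (with $\eps$ fixed). Likewise, $\partial Y/\partial\arg u=O(e^{-t})$. This
and~\eqref{height} give the asymptotic behavior. Since $T_1\ne0$, the vector $\ee_2$
is not in the span of $\Lambda_\eps$. Therefore $X_\eps$ is proper.
\end{proof}

\section{Embeddedness}\label{embedded-section}

We first show that $X_\eps$ is injective on each of the sets $U$ and $V$. One lemma
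handles both cases.

\begin{lemma}\label{injective-lemma}
Let $k\in\{1,2\}$. Suppose that $f_n$ are admissible Laurent polynomials, that $r_n$
and $\eta_n$ are positive numbers tending to $0$, and that
\begin{equation}\label{close}
  |f_n(u)-(u^k-\lambda_0)|\le\eta_n\,(1+|u|^{k-1})
  \quad\text{for $|u|\ge r_n$.}
\end{equation}
Suppose also that the horizontal part $Y_n$ of $X_n=X_{f_n}$ is single-valued on
\[
  S_n=\Sigma_{f_n}\cap\{|u|\ge r_n\}.
\]
Then $X_n:S_n\to\RR^2\times\Sone$ is injective for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $S$ and $X$ be the Riemann surface and the immersion associated to
$u^k-\lambda_0$, and let $t=\bigl|\log|u|\bigr|$. Since the zeros of
$1+(u^k-\lambda_0)^2$ are simple, $S_n\cap\{t\le R\}$ converges smoothly in $\CC^2$ to
$S\cap\{t\le R\}$ for each large $R$, and the forms $\Phi_{f_n}$ converge as well. We
choose the constants of integration so that $X_n$ converges smoothly to $X$ on these
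sets.

By~\eqref{close}, there is an $R_0$ such that, for large $n$, the set
$S_n\cap\{t\ge R_0\}$ consists of four unbranched sheets $W_n^1,\dots,W_n^4$. On two
of them $|f_n|$ is large, and on the other two $f_n$ is close to $-\lambda_0$. Let
$\dd_1,\dots,\dd_4$ be the four unit vectors~\eqref{directions}, with
$\lambda=\lambda_0$. By~\eqref{radial} and~\eqref{close}, we can number the sheets so
that the following holds. For each $\theta>0$, there is an $R$ such that, for all
large $n$,
\begin{equation}\label{wings}
  \left|\frac{\partial Y_n}{\partial t}-\dd_j\right|<\theta
  \quad\text{on $W_n^j\cap\{t\ge R\}$.}
\end{equation}
Integrating along rays from $\{t=R\}$, where $Y_n$ is bounded, and then letting
$\theta\to0$, we see that
\begin{equation}\label{escape}
  \text{if $p_n\in W_n^j$ and $t(p_n)\to\infty$, then $Y_n(p_n)/t(p_n)\to\dd_j$.}
\end{equation}

Now suppose that the lemma is false. Then (after passing to a subsequence) there are
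points $p_n\ne q_n$ in $S_n$ with $X_n(p_n)=X_n(q_n)$. By~\eqref{escape}, $t$ is
bounded along a sequence of points if and only if $Y_n$ is bounded along it. Thus we
may assume that one of the following two cases occurs.

{\bf Case 1}: $t(p_n)$ and $t(q_n)$ are bounded. We may assume that $p_n$ and $q_n$
converge to points $p$ and $q$ of $S$. Then $X(p)=X(q)$, so $p=q$ by
Lemma~\ref{scherk-lemma}. But $X_n$ converges smoothly to the immersion $X$, so the
$X_n$ are injective, for large $n$, on neighborhoods of $p$ of a fixed size. This is a
contradiction.

{\bf Case 2}: $t(p_n)$ and $t(q_n)$ tend to infinity. The vectors $\dd_j$ are distinct,
so~\eqref{escape} implies that $p_n$ and $q_n$ lie in the same sheet $W_n^j$ for large
$n$. By~\eqref{height}, they lie on the same ray in that sheet. By~\eqref{wings} with
$\theta=1$, the function $\dd_j\cdot Y_n$ is strictly monotonic on the segment of that
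ray between $p_n$ and $q_n$. Hence $p_n=q_n$, which is again a contradiction.
\end{proof}

\begin{corollary}\label{injective-corollary}
If $\eps$ is sufficiently small, then the maps $(Y^U,x_3):U\to\RR^2\times\Sone$ and
$(Y^V,x_3):V\to\RR^2\times\Sone$ are injective.
\end{corollary}

\begin{proof}
Let $\eps_n\to0$ and $r_n=\eps_n^{2/3}$. For $U$, apply Lemma~\ref{injective-lemma}
with $k=2$. The hypothesis~\eqref{close} holds because $\beta\to0$,
$\lambda\to\lambda_0$, and $\eps/|u|\le\eps^{1/3}$. For $V$, apply the lemma with $k=1$
in the coordinate $v$. The hypothesis holds by~\eqref{v-form}, because
$\eps/|v|\le\eps^{1/3}$. (The minus sign in~\eqref{v-form} has no effect on
injectivity.)
\end{proof}

\begin{theorem}\label{embedded-theorem}
If $\eps$ is sufficiently small, then $X_\eps:\Sigma_\eps\to\RR^3/\Lambda_\eps$ is a
proper embedding.
\end{theorem}

\begin{proof}
By Proposition~\ref{data-proposition} and Theorem~\ref{lattice-theorem}, $X_\eps$ is a
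proper immersion. Suppose that $X_\eps(p)=X_\eps(q)$. We must show that $p=q$.

If $p$ and $q$ are both in $U$, then $Y^U(p)-Y^U(q)=mT$ for some integer $m$.
By~\eqref{ranges} and~\eqref{T-size},
\[
  |m|\,(2\ell+O(1))\le\tfrac43\ell+O(1).
\]
Since $\ell$ is large, $m=0$. Thus $p=q$ by Corollary~\ref{injective-corollary}. The
same argument applies if $p$ and $q$ are both in $V$.

Otherwise, we may assume that $p\in U\setminus V$ and $q\in V\setminus U$. Then
\[
  Y^U(p)-Y^V(q)-T^+=mT
\]
for some integer $m$. By~\eqref{ranges} and~\eqref{T-size},
\[
  \tfrac13\ell+O(1)\le m\,(2\ell+O(1))\le\tfrac53\ell+O(1).
\]
For large $\ell$, there is no such integer.
\end{proof}

\begin{definition}\label{M-definition}
We let $M_\eps$ be the preimage of $X_\eps(\Sigma_\eps)$ under the projection
$\RR^3\to\RR^3/\Lambda_\eps$, oriented by the normal $\nu$.
\end{definition}

By Theorem~\ref{embedded-theorem}, $M_\eps$ is a complete, properly embedded minimal
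surface. It is connected because the periods of $X_\eps$ generate $\Lambda_\eps$.

\begin{theorem}\label{limit-theorem}
As $\eps\to0$, suitable translates of $M_\eps$ converge smoothly to the Scherk surface
associated to $u^2-\lambda_0$. Other translates converge smoothly to a surface
congruent to the Scherk surface associated to $u-\lambda_0$.
\end{theorem}

\begin{proof}
Position $M_\eps$ so that it contains the image of $(Y^U,x_3)$. By the proof of
Lemma~\ref{injective-lemma}, and in particular by~\eqref{escape}, that image converges
smoothly to the first Scherk surface. By~\eqref{ranges} and~\eqref{T-size}, every other
point of $M_\eps$ satisfies $|\omega x_1|\ge\frac13\ell+O(1)$, so those points leave
every compact set. This proves the first statement. For the second, interchange the
roles of $U$ and $V$.
\end{proof}

By~\eqref{directions}, the asymptotic planes of each limit meet at the angle
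$\arccot\lambda_0$. This completes the proof of Theorem~\ref{theorem-2}.

\section{Distinguishing the Surfaces}\label{distinct-section}

A surface of genus one, divided by a smaller lattice, can have a quotient of higher
genus. So, to show that $M_\eps$ is not a KMR example, we first check that
$\Lambda_\eps$ is the full lattice.

\begin{proposition}\label{full-proposition}
The group $G$ of translations that preserve $M_\eps$ and its orientation is equal to
$\Lambda_\eps$.
\end{proposition}

\begin{proof}
The group $G/\Lambda_\eps$ acts freely on $\Sigma_\eps$ by conformal automorphisms that
preserve $g$. By Proposition~\ref{curve-proposition}, $g$ has degree three. Hence the
order of $G/\Lambda_\eps$ divides three. If the order were three, then the action would
extend to $\overline\Sigma_\eps$, and $g$ would have degree one on the quotient. The
group would then act transitively on the poles of $g$. That is impossible, since one
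pole is double and the other is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-1}]
Assertion~\eqref{omit-item} follows from Proposition~\ref{data-proposition}, because
$f_\eps$ has poles at $0$ and at $\infty$. Assertion~\eqref{lattice-item} follows from
Propositions~\ref{curve-proposition} and~\ref{full-proposition} and
Theorem~\ref{lattice-theorem}.

To prove Assertion~\eqref{new-item}, note that the catenoid, the helicoid, and the
Riemann examples are not doubly periodic. Each KMR example is invariant under a
rank-two lattice $\Lambda$ of orientation-preserving translations such that the quotient
is a torus with four ends, on which the Gauss map has degree two; see~\cite{prt}. If
$M_\eps$ were such a surface, then $\Lambda\subset\Lambda_\eps$ by
Proposition~\ref{full-proposition}. Thus $M_\eps/\Lambda$ would be a finite cover of
$\Sigma_\eps$, and the degree of its Gauss map would be a multiple of three. This is a
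contradiction.

To prove Assertion~\eqref{distinct-item}, suppose that a similarity with linear part $L$
maps $M_\eps$ onto $M_{\eps'}$. By Proposition~\ref{full-proposition}, it induces a
conformal or anticonformal diffeomorphism $F:\Sigma_\eps\to\Sigma_{\eps'}$. The
involution $\kappa$ is induced by a reflection of $M_\eps$ in a horizontal plane, so we
may assume that $F$ is conformal. Then
\[
  F^*\Phi_{f_{\eps'}}=L\,\Phi_{f_\eps}.
\]
Now $L$ preserves the $x_1$-axis, because that axis contains the omitted vectors. Also,
$L\ee_3=\pm\ee_3$, because the period around each puncture is $\pm2\pi\ee_3$. Hence $L$
is diagonal, with entries $\pm1$. Since $\phi_3=i\,du/u$ and $\phi_2/\phi_1=f$, it
follows that $u\circ F=au^{\pm1}$ for some $a\in\CC^*$, and that
\[
  f_{\eps'}(au^{\pm1})=\pm f_\eps(u).
\]
The pole of $f_\eps$ at $\infty$ is double and the pole at $0$ is simple, so the exponent
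is $+1$. Comparing the coefficients of $u^2$ gives $|a|=1$, and comparing the
coefficients of $u^{-1}$ then gives $\eps'=\eps$.
\end{proof}

\appendix

\section{Notation}

The symbols below are used in more than one section.

\begin{enumerate}[\upshape{}]
\item $C$, $\delta$: a contour and its inner radius.
  \S\ref{integrals-section} and \S\ref{period-section}.
\item $c$: the lift of $C$. Defined just before Theorem~\ref{period-theorem}.
\item $f_\eps$, $\beta(\eps)$, $\lambda(\eps)$. Theorem~\ref{period-theorem}.
\item $g$, $\nu$: the Gauss map. Proposition~\ref{data-proposition}.
\item $J_k$, $\Delta$. Definition~\ref{J-definition}.
\item $\kappa$: complex conjugation. Defined just before Lemma~\ref{reflection-lemma}.
\item $\lambda_0$: the zero of $\Delta$. Theorem~\ref{zero-theorem}.
\item $\Lambda_\eps$: the period lattice. Theorem~\ref{lattice-theorem}.
\item $M_\eps$. Definition~\ref{M-definition}.
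\item $\Sigma_f$, $\Phi_f$, $X_f$, $Y$. Definition~\ref{data-definition}.
\item $U$, $V$, $Y^U$, $Y^V$, $T$, $T^\pm$, $\ell$, $\omega$. \S\ref{lattice-section}.
\end{enumerate}

\begin{thebibliography}{RTW00}

\bibitem[CT24]{chen-traizet}
H.~Chen and M.~Traizet,
\emph{Gluing Karcher--Scherk saddle towers I: triply periodic minimal surfaces},
J. Reine Angew. Math. \textbf{808} (2024).

\bibitem[CW12]{connor-weber}
P.~Connor and M.~Weber,
\emph{The construction of doubly periodic minimal surfaces via balance equations},
Amer. J. Math. \textbf{134} (2012), 1275--1301.

\bibitem[Fuj88]{fujimoto}
H.~Fujimoto,
\emph{On the number of exceptional values of the Gauss maps of minimal surfaces},
J. Math. Soc. Japan \textbf{40} (1988), 235--247.

\bibitem[Kar88]{karcher}
H.~Karcher,
\emph{Embedded minimal surfaces derived from Scherk's examples},
Manuscripta Math. \textbf{62} (1988), 83--114.

\bibitem[LHM01]{lazard-meeks}
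H.~Lazard-Holly and W.~H. Meeks III,
\emph{Classification of doubly-periodic minimal surfaces of genus zero},
Invent. Math. \textbf{143} (2001), 1--27.

\bibitem[MP11]{mp-bulletin}
W.~H. Meeks III and J.~P\'erez,
\emph{The classical theory of minimal surfaces},
Bull. Amer. Math. Soc. \textbf{48} (2011), 325--407.

\bibitem[MP12]{mp-book}
W.~H. Meeks III and J.~P\'erez,
\emph{A survey on classical minimal surface theory},
University Lecture Series, vol.~60, Amer. Math. Soc., Providence, RI, 2012.

\bibitem[MR89]{meeks-rosenberg}
W.~H. Meeks III and H.~Rosenberg,
\emph{The global theory of doubly periodic minimal surfaces},
Invent. Math. \textbf{97} (1989), 351--379.

\bibitem[Oss86]{osserman}
R.~Osserman,
\emph{A survey of minimal surfaces}, 2nd ed., Dover, New York, 1986.

\bibitem[PRT05]{prt}
J.~P\'erez, M.~M. Rodr\'iguez, and M.~Traizet,
\emph{The classification of doubly periodic minimal tori with parallel ends},
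J. Differential Geom. \textbf{69} (2005), 523--577.

\bibitem[RTW00]{rtw}
W.~Rossman, E.~C. Thayer, and M.~Wohlgemuth,
\emph{Embedded, doubly periodic minimal surfaces},
Experiment. Math. \textbf{9} (2000), 197--219.

\bibitem[Tra96]{traizet96}
M.~Traizet,
\emph{Construction de surfaces minimales en recollant des surfaces de Scherk},
Ann. Inst. Fourier \textbf{46} (1996), 1385--1442.

\bibitem[Tra01]{traizet01}
M.~Traizet,
\emph{Weierstrass representation of some simply-periodic minimal surfaces},
Ann. Global Anal. Geom. \textbf{20} (2001), 77--101.

\bibitem[Wei92]{wei}
F.~Wei,
\emph{Some existence and uniqueness theorems for doubly periodic minimal surfaces},
Invent. Math. \textbf{109} (1992), 113--136.

\bibitem[Xav81]{xavier}
F.~Xavier,
\emph{The Gauss map of a complete non-flat minimal surface cannot omit 7 points of the sphere},
Ann. of Math. \textbf{113} (1981), 211--214.

\end{thebibliography}

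\end{document}
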